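\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ka}{\kappa}
\newcommand{\al}{\alpha}
\newcommand{\te}{\theta}
\newcommand{\de}{\delta}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\dv}{div}
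\DeclareMathOperator{\Per}{Per}

\begin{document}

\title[Optimal shapes for the constrained torsional rigidity]{Optimal shapes and sharp quantitative symmetry \\ for the constrained torsional rigidity in a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The constrained torsional rigidity of a subset $\Om$ of the unit ball $B\subset\RR^N$ is the energy of a mixed problem, with a Steklov condition on $\pa\Om\cap\pa B$ and a Dirichlet condition on the rest of $\pa\Om$. Its regular critical shapes are known to be lenses orthogonal to $\pa B$, provided that they lie in a half-ball. We solve the underlying shape optimization problem in the whole ball and in every dimension. First, we prove a Saint-Venant-type inequality: among all measurable sets of a given volume less than $|B|/2$, the lenses are the only maximizers. Second, we show that the deficit in this inequality is comparable to a squared Sobolev distance from the lenses and controls the square of the asymmetry. The exponent is optimal and the constants only depend on the dimension and the volume. Third, we prove that the lenses are the only stable regular solutions of the mixed Serrin-type problem in $B$.
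\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, $N\ge2$, $B=\{x\in\RR^N:|x|<1\}$ and $S=\pa B$. The boundary of a domain $\Om\subset B$ splits into a free part $\Si=\pa\Om\cap B$, a part $T=\pa\Om\setminus\ol\Si$ that rests on $S$, and an edge $\La=\ol\Si\cap S$. Guo and Xia \cite{GX} introduced the mixed problem
\begin{equation}\label{problem}
\De u=N \ \text{ in } \Om,\qquad u=0 \ \text{ on } \Si,\qquad u_\nu=u \ \text{ on } T,
\end{equation}
where $\nu$ is the exterior unit normal. In analogy with \cite{Se,We}, they coupled it with the condition
\begin{equation}\label{extra}
u_\nu=R \ \text{ on } \Si,
\end{equation}
for a constant $R>0$.

The pair \eqref{problem}--\eqref{extra} is the Euler--Lagrange system of a shape optimization problem. For $v\in W^{1,2}(B)$, set
$$
\cE(v)=\int_B|\na v|^2dx-\int_Sv^2\,dS_x,\qquad J(v)=\frac12\,\cE(v)-N\int_Bv\,dx .
$$
If $\Om\subset B$ is measurable, let $H(\Om)$ be the space of those $v\in W^{1,2}(B)$ that vanish a.e. outside $\Om$. The \emph{constrained torsional rigidity} of $\Om$ is
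$$
\cT(\Om)=-\frac{2}{N^2}\,\inf_{H(\Om)}J\in[0,\infty].
$$
When it is finite, $\cT(\Om)$ is the best constant in $(\int_\Om v\,dx)^2\le\cT(\Om)\,\cE(v)$, and $J$ has exactly one minimizer $v$ in $H(\Om)$ (Lemma \ref{lem:coercive}). We call $u=-v$ the \emph{torsion function} of $\Om$; it is the variational solution of \eqref{problem}. Condition \eqref{extra} says that $\Om$ is critical for $\cT$ under a volume constraint.

The model solutions are the following. For $|z|>1$, let $R=\sqrt{|z|^2-1}$ and
$$
q(x)=\frac{1+|x|^2}{2},\qquad w_z(x)=\lan z,x\ran-q(x)=\frac{R^2-|x-z|^2}{2}.
$$
We call $L_z=\{x\in B:w_z(x)>0\}$ a \emph{lens}. Its two faces meet orthogonally, and $-w_z$ solves \eqref{problem}--\eqref{extra} in it. As $|z|$ runs over $(1,\infty)$, the volume $|L_z|$ increases from $0$ to $|B|/2$.

It is proved in \cite{GX} that a sufficiently regular solution of \eqref{problem}--\eqref{extra} is a lens, if $\Om$ \emph{is contained in a half-ball}. Other contact angles are treated in \cite{JLXZ}. Magnanini and Poggesi \cite{MP} turned the argument of \cite{GX} into an integral identity and estimated the distance of $\Si$ from a spherical cap by a power of $\Vert u_\nu^2-R^2\Vert_{L^1(\Si)}$. Their constants depend on a cone condition for $\Om$ and on a Lipschitz bound for $u$. The half-ball cannot simply be dropped from these results: the torsion function of a thin shell $\{r<|x|<1\}$ is radial, and hence satisfies \eqref{extra}.

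To our knowledge, the variational question behind these works has remained open: \emph{is the lens the optimal shape?} The rigidity theorem does not settle it, since a maximizer is not known a priori to be regular or to lie in a half-ball. Nor do the symmetrizations that work in $\RR^N$ \cite{Po}, in cones \cite{PT} and in a half-space \cite{LXZ}, where the optimal level sets are dilations of a single set. Here each level surface of $w_z$ meets $S$ at a different angle, and the boundary term in $\cE$ has the unfavourable sign. Our first theorem gives the answer.

\begin{thm}[Saint-Venant-type inequality]\label{thm:SV}
Let $\Om\subset B$ be a measurable set with $0<|\Om|<|B|/2$, and let $L$ be a lens with $|L|=|\Om|$. Then
$$
\cT(\Om)\le\cT(L)<\infty .
$$
Equality holds if and only if $\Om$ is a lens, up to a null set.
\end{thm}

The range of volumes cannot be enlarged. Indeed, $\cE((x_N)_+)=0$, so that $\cT=\infty$ for every set containing a half-ball. At the threshold we obtain an improvement of the Steklov--Poincar\'e inequality in $B$, in which the mean value on $S$ is replaced by a median in $B$ at no cost in the constant.

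\begin{cor}[A sharp trace inequality]\label{cor:trace}
If $f\in W^{1,2}(B)$ and $\mathrm{med}_Bf$ is a median of $f$ in $B$, then
$$
\int_S(f-\mathrm{med}_Bf)^2\,dS_x\le\int_B|\na f|^2dx .
$$
Equality holds for affine functions.
\end{cor}

This is in contrast with the analogous inequality in $BV(B)$, whose extremals are half-moon shaped \cite{CFNT}.

Next, we determine the size of the deficit in Theorem \ref{thm:SV}. If $u$ is the torsion function of $\Om$, we set
$$
\cD(\Om)=\min_z\int_\Om|\na u-(x-z)|^2dx,\qquad \cA(\Om)=\min_z|\Om\triangle L_z|,
$$
where $z$ ranges over the sphere of points such that $|L_z|=|\Om|$.

\begin{thm}[Sharp stability]\label{thm:stability}
Let $0<V<|B|/2$ and let $L$ be a lens of volume $V$. There is a constant $c=c(N,V)>0$ such that, for every measurable set $\Om\subset B$ with $|\Om|=V$,
$$
c\,\bigl\{\cD(\Om)+\cA(\Om)^2\bigr\}\le\cT(L)-\cT(\Om)\le\frac{1}{N^2}\,\cD(\Om).
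$$
The exponent $2$ of $\cA(\Om)$ cannot be lowered.
\end{thm}

Nothing is required about the regularity, the topology or the position of $\Om$. The constant $c$ comes from a compactness argument and is not explicit.

For the classical torsional rigidity, the quadratic estimate for the asymmetry is due to Brasco, De Philippis and Velichkov \cite{BDV}; see \cite{AKN} for a version that also controls eigenfunctions in $L^2$. Those proofs use a selection principle and the regularity theory of free boundaries. Guerra, Machado and Ramos \cite{GMR} have recently given an effective proof, based on a strong form of the quantitative isoperimetric inequality. We need neither tool. We follow the scheme of Bianchi and Egnell \cite{BE}, and the new point is that the energy can be linearized directly along a sequence of \emph{arbitrary measurable sets}.

Our last theorem shows that stability can take the place of the half-ball in the result of Guo and Xia. We say that a domain $\Om\subset B$ is \emph{regular} if $\Si$ and $T$ are non-empty, $\ol\Si$ is a compact smooth hypersurface with (possibly empty) boundary $\La$ and is transversal to $S$, and $\Om$ lies on one side of $\Si$. A solution of \eqref{problem}--\eqref{extra} is \emph{stable} if
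\begin{equation}\label{stable}
Q(\vp):=\int_\Om|\na\vp|^2dx-\int_T\vp^2\,dS_x-\frac1R\int_\Si u_{\nu\nu}\,\vp^2\,dS_x\ge0
\end{equation}
for all $\vp\in W^{1,2}(\Om)$ with $\int_\Si\vp\,dS_x=0$. By Lemma \ref{lem:variation}, this holds if $\Om$ is a \emph{local maximizer}, that is, if $\cT(\Om')\le\cT(\Om)<\infty$ whenever $|\Om'|=|\Om|$ and $|\Om'\triangle\Om|$ is small enough.

\begin{thm}[Stable solutions in the whole ball]\label{thm:stable}
Let $\Om\subset B$ be a regular domain and let $u\in C^1(\ol\Om)\cap W^{2,2}(\Om)$ solve \eqref{problem}--\eqref{extra}. Then $u$ is stable if and only if $\Om=L_z$ and $u=-w_z$ for some $z$ with $|z|=\sqrt{1+R^2}$.

In particular, in this regularity class every local maximizer of $\cT$ is a global one.
\end{thm}

The regularity required of $u$ is the one obtained in \cite[Proposition 3.5]{GX} when $\ol\Si$ meets $S$ orthogonally. Theorem \ref{thm:stable} is the counterpart, for the mixed Serrin problem, of the theorem of Wang and Xia \cite{WX} on stable hypersurfaces of constant mean curvature in a ball. Stable solutions of Serrin's problem in $\RR^N$ are classified in \cite{EK}. Our test functions extend those of \cite{WX} from $\Si$ to $\Om$, and Lemma \ref{lem:star} adapts an idea of Nunes \cite{Nu} and Barbosa \cite{Ba}. The main new step is a maximum principle for Weinberger's $P$-function, whose normal derivative on $T$ has no evident sign. We obtain it by coupling $P$ with a harmonic function that vanishes on $T$.

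Section \ref{sec:identities} contains an identity for the energy and the second variation formula. Theorem \ref{thm:SV} and Corollary \ref{cor:trace} are proved in Section \ref{sec:SV}, Theorem \ref{thm:stability} in Section \ref{sec:stability}, and Theorem \ref{thm:stable} in Section \ref{sec:stable}. The appendix proves the capillary isoperimetric inequality in the form that we use.

\section{An energy identity and the second variation}\label{sec:identities}

We write $f_\pm=\max\{\pm f,0\}$, and $1_E$ is the characteristic function of $E$. Unless otherwise stated, $c$ and $C$ are positive constants that depend only on $N$ and on the volume of the lens under consideration.

\begin{lem}[Coercivity]\label{lem:coercive}
If $\cT(\Om)\le\tau$ for some $\tau\in(0,\infty)$, then $\cE(v)\ge c(N,\tau)\,\Vert v\Vert^2_{W^{1,2}(B)}$ for all $v\in H(\Om)$. Moreover, $J$ has a unique minimizer in $H(\Om)$, and it is non-negative.
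\end{lem}

\begin{proof}
Since $J(\lambda|v|)\ge-N^2\tau/2$ for all $\lambda\in\RR$, we have $\Vert v\Vert_{L^1(B)}^2\le\tau\,\cE(v)$. The compactness of the trace and of the embedding in $L^2(B)$ gives
$$
\int_Sv^2\,dS_x+\int_Bv^2dx\le\frac12\int_B|\na v|^2dx+C(N)\,\Vert v\Vert_{L^1(B)}^2 .
$$
The first claim follows. Thus $J$ is coercive and strictly convex on $H(\Om)$, and $J(|v|)\le J(v)$.
\end{proof}

\subsection{Comparison with a lens}
Fix $z$ with $s=|z|>1$, and write $w=w_z$ and $L=L_z$. We regard $w$ as a function on the whole of $\ol B$, where it satisfies
\begin{equation}\label{w}
\De w=-N,\qquad|\na w|^2=R^2-2w,\qquad w_\nu=w \ \text{ on } S .
\end{equation}
Given a measurable set $\Om\subset B$ and a non-negative $v\in H(\Om)$, we define
\begin{equation}\label{notation}
\begin{gathered}
h=v-w,\qquad G=\frac12\,(h^2-w_-^2)=\frac12\,(v-w_+)^2+v\,w_-,\\
D=\int_\Om|\na h|^2dx,\qquad A=\int_{\Om\triangle L}|w|\,dx .
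\end{gathered}
\end{equation}
The function $G$ is non-negative, equals $h^2/2$ in $L$, and vanishes a.e. outside $\Om\cup L$. It belongs to $W^{1,1}(B)$. Since $\na v=0$ a.e. outside $\Om$, its gradient is
\begin{equation}\label{gradG}
\na G=1_\Om\,h\,\na h+1_{\Om\triangle L}\,|w|\,\na w .
\end{equation}

\begin{lem}[Energy identity]\label{lem:identity}
It holds that
\begin{equation}\label{Jlens}
J(w_+)=-\frac{R^2}{2}\,|L|+\int_Bw_+\,dx+\frac12\int_Sw_+^2\,dS_x
\end{equation}
and, if $|\Om|=|L|$,
\begin{equation}\label{identity}
J(v)-J(w_+)=\frac12\,D-A-\int_SG\,dS_x .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{w}, $\int_B\lan\na v,\na w\ran\,dx=N\int_Bv\,dx+\int_Svw\,dS_x$. Expanding the square in $D$ and using \eqref{w} again, we get
$$
J(v)+\frac{R^2}{2}\,|\Om|=\frac12\,D+\int_\Om w\,dx+\int_S\Bigl(vw-\frac{v^2}{2}\Bigr)dS_x .
$$
The choice $v=w_+$, $\Om=L$ gives \eqref{Jlens}. We obtain \eqref{identity} by subtraction, because $\int_Lw\,dx-\int_\Om w\,dx=A$.
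\end{proof}

The two negative terms in \eqref{identity} behave like traces. To estimate them, we introduce
$$
\psi=q-\frac{w}{R^2}=\frac{|x|^2}{2}+\frac{|x-z|^2}{2R^2}>0,\qquad Y=-\frac{\na\psi}{\psi}.
$$
From \eqref{w} and $\lan x,\na w\ran=w-q+1$, we compute that
\begin{equation}\label{Y}
\lan Y,x\ran=-1 \ \text{ on } S,\qquad\lan Y,\na w\ran=1-\frac{s^2\,w}{R^2\,\psi} \ \text{ in } \ol B .
\end{equation}

\begin{lem}[A lower bound for the deficit]\label{lem:lower}
If $|\Om|=|L|$, then
\begin{equation}\label{lower}
J(v)-J(w_+)\ge\frac12\,D+\int_\Om h\,\lan\na h,Y\ran\,dx+\int_BG\dv Y\,dx-C\int_{L\setminus\Om}G\,dx .
\end{equation}
\end{lem}

\begin{proof}
We apply the divergence theorem to $G\,Y$ in $B$. By \eqref{gradG} and \eqref{Y},
$$
-\int_SG\,dS_x=\int_BG\dv Y\,dx+\int_\Om h\,\lan\na h,Y\ran\,dx+A-\frac{s^2}{R^2}\int_{\Om\triangle L}\frac{w\,|w|}{\psi}\,dx .
$$
Now, $w|w|\le0$ in $\Om\setminus L$ and $w|w|=2G$ a.e. in $L\setminus\Om$. We conclude by \eqref{identity}.
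\end{proof}

\subsection{The second variation}
Let $\Om$ be a regular domain. A weak solution $u$ of \eqref{problem} is smooth in $\ol\Om\setminus\La$. If \eqref{extra} holds, then $u_{\nu\nu}$ is bounded on $\Si$, because $(N-u_{\nu\nu})/R$ is the sum of the principal curvatures. Thus the form $Q$ in \eqref{stable} is continuous on $W^{1,2}(\Om)$. We write $Q(\cdot,\cdot)$ for the associated bilinear form, and we set
$$
\cB\vp=\vp_\nu-\vp \ \text{ on } T,\qquad\cB\vp=\vp_\nu-\frac{u_{\nu\nu}}{R}\,\vp \ \text{ on } \Si .
$$

Let $d_\La$ be the distance from $\La$. Take a smooth $\chi:\RR\to[0,1]$ with $\chi=0$ on $(-\infty,-2]$ and $\chi=1$ on $[-1,\infty)$, and put $\chi_j=\chi(j^{-1}\log d_\La)$; if $\La=\varnothing$, put $\chi_j=1$. Since $\La$ has codimension two, as $j\to\infty$ we have
\begin{equation}\label{cutoff}
\Vert\na\chi_j\Vert_{L^2}\to0\qquad\text{and}\qquad d_\La\,|\na\chi_j|\to0 \ \text{ uniformly.}
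\end{equation}
Hence $\chi_j\phi\to\phi$ in $W^{1,2}(\Om)$ for every bounded $\phi\in W^{1,2}(\Om)$. For such $\phi$ and for $\vp\in W^{1,2}(\Om)\cap C^2(\ol\Om\setminus\La)$, it follows that
\begin{equation}\label{green}
Q(\vp,\phi)=\lim_{j\to\infty}\Bigl\{-\int_\Om\chi_j\,\phi\,\De\vp\,dx+\int_{\Si\cup T}\chi_j\,\phi\,\cB\vp\,dS_x\Bigr\}.
\end{equation}

The next computation is standard; see \cite[Appendix A]{EK} for the case $T=\varnothing$.

\begin{lem}[Local maximizers are stable]\label{lem:variation}
If a regular domain $\Om$ is a local maximizer, then its torsion function satisfies \eqref{extra} for some $R>0$ and is stable.
\end{lem}

\begin{proof}
By Lemma \ref{lem:coercive}, the strong maximum principle and Hopf's lemma, $v=-u$ is positive in $\Om\cup T$ and $v_\nu<0$ on $\Si$. Thus $v$ has a smooth extension $\bar v$ to a neighbourhood $U$ of $\ol\Om\setminus\La$ in $\ol B\setminus\La$, with $\bar v<0$ in $U\setminus\ol\Om$.

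For $\phi\in C_c^\infty(U)$ and small $\ve$, let $\Om_\ve=\{x\in U\cap B:\bar v+\ve\phi>0\}$, $\Si_\ve=\pa\Om_\ve\cap B$ and $v_\ve=(\bar v+\ve\phi)\,1_{\Om_\ve}\in H(\Om_\ve)$. The normal velocity of $\Si_\ve$ is $\phi/|\na v_\ve|$, and $T$ does not move. After an integration by parts, we find that
\begin{gather*}
\frac{d}{d\ve}|\Om_\ve|=\int_{\Si_\ve}\frac{\phi}{|\na v_\ve|}\,dS_x,\\
\frac{d}{d\ve}J(v_\ve)=-\int_{\Om_\ve}(\De v_\ve+N)\,\phi\,dx+\ve\int_T(\phi_\nu-\phi)\,\phi\,dS_x-\frac12\int_{\Si_\ve}|\na v_\ve|\,\phi\,dS_x .
\end{gather*}
On any finite-dimensional space of perturbations, the volume and the energy are smooth near the origin, and the origin is a local minimum point of the energy at fixed volume. The Lagrange multiplier rule shows that $|\na v|$ equals a constant $R>0$ on $\Si$, and that the Lagrangian is $J(v_\ve)+R^2|\Om_\ve|/2$.

Along the normal motion of $\Si_\ve$, the derivative of $|\na v_\ve|$ at $\ve=0$ is $-\cB\phi$. Hence the second derivative of the Lagrangian at $\ve=0$ equals
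$$
-\int_\Om\phi\,\De\phi\,dx+\int_{\Si\cup T}\phi\,\cB\phi\,dS_x=Q(\phi).
$$
It must be non-negative when $\int_\Si\phi\,dS_x=0$. By \eqref{cutoff}, $C_c^\infty(U)$ is dense in $W^{1,2}(\Om)$, and \eqref{stable} follows.
\end{proof}

\section{A Saint-Venant-type inequality}\label{sec:SV}

We shall compare each level set of a competitor with the set of the same volume that some $w_z$ has \emph{at the same level}, letting $|z|$ vary with the level. In classical terms, the distribution functions of the $w_z$ form a field of extremals in the sense of Weierstrass.

For $t,s\ge0$, let $w^s=s\,x_N-q$ and $K(t,s)=\{x\in B:w^s(x)>t\}$. This set is empty if $s\le1+t$. If $s>1+t$, it is the intersection of $B$ with the ball of center $s\,e_N$ and radius $\sqrt{s^2-1-2t}$, and its volume increases strictly to $|B|/2$ as $s\to\infty$. Thus, for $t\ge0$ and $0\le\mu<|B|/2$, there is a unique $s(t,\mu)\ge1+t$ with $|K(t,s(t,\mu))|=\mu$, and it depends continuously on $(t,\mu)$. We set
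$$
\rho(t,\mu)=\sqrt{s(t,\mu)^2-1-2t},
$$
which is positive for $\mu>0$.

For a set $E\subset B$ of finite perimeter, $\Per(E;B)$ is its perimeter in $B$ and $a(E)$ is the area of its trace on $S$. The following fact is essentially classical and is proved in the appendix.

\begin{lem}[Capillary isoperimetric inequality]\label{lem:capillary}
Let $t\ge0$, $0<\mu<|B|/2$, $K=K(t,s(t,\mu))$ and $\rho=\rho(t,\mu)$. If $E\subset B$ has finite perimeter and $|E|=\mu$, then
$$
\rho\,\Per(E;B)-t\,a(E)\ge\rho\,\Per(K;B)-t\,a(K).
$$
Equality holds only if $E$ is a rotation of $K$, up to a null set.
\end{lem}

The value function of the field is $W(t,\mu)=\Psi(t,\mu,s(t,\mu))$, where
$$
\Psi(t,\mu,s)=-\frac{s^2-1-2t}{2}\,\mu+\int_B(w^s-t)_+\,dx+\frac12\int_S(w^s-t)_+^2\,dS_x .
$$
Notice that $W(t,0)=0$ and that, by \eqref{Jlens}, $W(0,|L_z|)=J((w_z)_+)$.

\begin{lem}[A Hamilton--Jacobi inequality]\label{lem:HJ}
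The function $W$ is of class $C^1$, it is concave in $\mu$, and $W_\mu=-\rho^2/2$. For every $E\subset B$ of finite perimeter with $|E|=\mu<|B|/2$, we have
$$
\cF_t(E):=\rho(t,\mu)\,\Per(E;B)-t\,a(E)-N\mu+W_t(t,\mu)\ge0 .
$$
If $\mu>0$, equality holds only for the rotations of $K(t,s(t,\mu))$.
\end{lem}

\begin{proof}
The divergence theorem gives $\int_S(w^s-t)_+\,x_N\,dS_x=\int_{K(t,s)}(s-x_N)\,dx$. Therefore
$$
\Psi_s=s\,\bigl(|K(t,s)|-\mu\bigr),
$$
and hence $W=\min_{s\ge0}\Psi$. Being a minimum of affine functions of $\mu$, $W$ is concave in $\mu$. Since $\Psi$ is $C^1$ and the minimizer $s(t,\mu)$ is continuous, $W$ is $C^1$ and, at $s=s(t,\mu)$,
$$
W_\mu=\Psi_\mu=-\frac{\rho^2}{2},\qquad W_t=\Psi_t=-\int_S(w^s-t)_+\,dS_x .
$$
If $\mu=0$, all the terms of $\cF_t(E)$ vanish. If $\mu>0$, we integrate $-\De w^s=N$ over $K=K(t,s(t,\mu))$ and obtain
$$
N\mu=\rho\,\Per(K;B)-\int_{S\cap\ol K}w^s\,dS_x=\rho\,\Per(K;B)-t\,a(K)+W_t .
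$$
Thus $\cF_t(K)=0$, and Lemma \ref{lem:capillary} completes the proof.
\end{proof}

\begin{thm}[Functional form of the inequality]\label{thm:functional}
Let $0<V<|B|/2$. If $v\in W^{1,2}(B)$ is non-negative and $|\{v>0\}|\le V$, then $J(v)\ge W(0,V)$. Equality holds if and only if $v=(w_z)_+$ with $|L_z|=V$.
\end{thm}

\begin{proof}
Let $E_t=\{v>t\}$, $\mu(t)=|E_t|$ and $r(t)=\rho(t,\mu(t))$. The functions $\mu$ and $r$ are right-continuous and locally bounded on $[0,\infty)$. Fix $b>0$ and a partition $0=t_0<\dots<t_n=b$. By the concavity of $W$ in $\mu$,
\begin{multline*}
W(t_i,\mu(t_i))-W(t_{i-1},\mu(t_{i-1}))\ge\\
\frac12\,r(t_i)^2\,\bigl|\{t_{i-1}<v\le t_i\}\bigr|+\int_{t_{i-1}}^{t_i}W_t(t,\mu(t_{i-1}))\,dt .
\end{multline*}
We sum over $i$, let the mesh tend to zero, and use that $W(b,\mu(b))\le W(b,0)=0$. By dominated convergence,
$$
-\frac12\int_{\{0<v\le b\}}r(v)^2dx\ge W(0,\mu(0))+\int_0^bW_t(t,\mu(t))\,dt .
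$$
Let $v_b=\min\{v,b\}$. Young's inequality and the coarea formula give
$$
\frac12\int_B|\na v_b|^2dx\ge\int_0^br(t)\,\Per(E_t;B)\,dt-\frac12\int_{\{0<v\le b\}}r(v)^2dx .
$$
For a.e. $t$, the trace of $E_t$ on $S$ is the set where the trace of $v$ exceeds $t$. Hence
$$
\frac12\int_Sv_b^2\,dS_x=\int_0^bt\,a(E_t)\,dt,\qquad\int_Bv_b\,dx=\int_0^b\mu(t)\,dt .
$$
Combining these formulas and letting $b\to\infty$, we arrive at
$$
J(v)\ge W(0,\mu(0))+\int_0^\infty\cF_t(E_t)\,dt\ge W(0,V).
$$
In particular, since $J(f)\ge J(|f|)$ for every $f$, the quantity $\cT$ is finite on all sets of volume at most $V$.

Suppose that equality holds. Then $\mu(0)=V$, because $W(0,\cdot)$ is strictly decreasing, and $\cF_t(E_t)=0$ for a.e. $t$. Along a sequence $t\downarrow0$, the sets $E_t$ are rotations of $K(t,s(t,\mu(t)))$. Passing to the limit along a subsequence, we see that $E_0$ coincides a.e. with a lens $L_z$ of volume $V$. Both $v$ and $(w_z)_+$ minimize $J$ in $H(L_z)$, so they agree by Lemma \ref{lem:coercive}.
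\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SV}]
Theorem \ref{thm:functional} gives $\cT(\Om)\le-2N^{-2}\,W(0,|\Om|)=\cT(L)$. If equality holds, the minimizer of $J$ in $H(\Om)$ is some $(w_z)_+$ with $|L_z|=|\Om|$. Then $L_z\subset\Om$, and hence $L_z=\Om$, up to null sets.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:trace}]
Let $v$ be one of the functions $(f-\mathrm{med}_Bf)_\pm$, so that $|\{v>0\}|\le|B|/2$. For $\ve>0$ we have $|\{v>\ve\}|<|B|/2$, since otherwise $\min\{v,\ve\}$ would be a non-constant Sobolev function with only two values. By Theorem \ref{thm:SV} and Lemma \ref{lem:coercive}, $\cE((v-\ve)_+)\ge0$. We let $\ve\to0$ and add the two resulting inequalities.
\end{proof}

\section{Sharp quantitative stability}\label{sec:stability}

In this section $V\in(0,|B|/2)$ is fixed, and $s>1$ is such that $|L_z|=V$ for $|z|=s$. The symbols $\Si$, $T$, $\La$, $Q$ and $\cB$ always refer to the lens $L=L_z$, for which $u_{\nu\nu}=1$. Since $\nu=-\na w/R$ on $\Si$, \eqref{Y} gives
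\begin{equation}\label{Ynu}
\lan Y,\nu\ran=-1 \ \text{ on } T,\qquad\lan Y,\nu\ran=-1/R \ \text{ on } \Si .
\end{equation}
In other words, $\cB\psi=0$.

\subsection{Non-degeneracy of the lens}
The identity \eqref{linearized} below is a linearized form of the fundamental identity of \cite{MP}.

\begin{prop}[The kernel of $Q$]\label{prop:kernel}
Let $z=s\,e_N$. If $\vp\in W^{1,2}(L)$ satisfies $\int_\Si\vp\,dS_x=0$ and $Q(\vp)\le0$, then $\vp$ is a linear combination of $x_1,\dots,x_{N-1}$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:SV} and Lemma \ref{lem:variation}, $Q$ is non-negative on the hyperplane of functions with zero mean on $\Si$. Thus $Q(\vp,\cdot)$ vanishes on that hyperplane. The function $x_N$ does not belong to it and satisfies $\cB x_N=0$ on $T$ and $\cB x_N=-s/R$ on $\Si$. Hence $Q(x_N,\vp)=-(s/R)\int_\Si\vp\,dS_x=0$. Therefore $Q(\vp,\cdot)\equiv0$. It follows that $\vp$ is harmonic, smooth in $\ol L\setminus\La$, and $\cB\vp=0$.

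Let $f=\vp/\psi$. Since $\cB\psi=0$, for every $\phi\in W^{1,2}(L)$ we have
$$
0=Q(\psi f,\psi\phi)=\int_L\bigl\{\psi^2\lan\na f,\na\phi\ran-\psi\,\De\psi\,f\,\phi\bigr\}\,dx .
$$
Replacing $\phi$ by $\phi/\psi^2$, we see that $f$ is a weak solution of a homogeneous Neumann problem with $\De f\in L^2(L)$. In a bounded convex domain such solutions are of class $W^{2,2}$ \cite[Theorem 3.2.1.3]{Gr}. Thus $\vp\in W^{2,2}(L)$.

Set $p=\lan x-z,\na\vp\ran-\vp$ and $X^\vp=x_N\na\vp-\vp\,e_N$. We have $\dv X^\vp=0$ and $\na p=-\na^2\vp\,\na w$, and the symmetric part of $\na X^\vp$ is $x_N\na^2\vp$. Hence
\begin{equation}\label{linearized}
x_N\,w\,|\na^2\vp|^2=\dv\bigl(w\,\na^2\vp\,X^\vp\bigr)+\dv\bigl(p\,X^\vp\bigr).
\end{equation}
Both fields vanish on $\Si$, where $w=p=0$. On $T$, the function $\lan x,\na\vp\ran-\vp$ vanishes. Thus $X^\vp$ is tangent to $T$, while $\na^2\vp\,x$, the gradient of that function, is normal to $T$. So both fields are tangent to $T$.

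The field $p\,X^\vp$ is in $W^{1,1}(L)$, so its divergence has zero integral. The same holds for the other field: we multiply it by $\chi_j$, and use \eqref{cutoff}, the bound $w\le C\,d_\La$, and the integrability of $\na^2\vp\,X^\vp$. Since $x_Nw>0$ in $L$, we conclude that $\vp$ is affine. The condition on $T$ shows that $\vp$ is linear, and then $p=0$ gives $\vp_{x_N}=0$.
\end{proof}

\subsection{A G\r{a}rding-type inequality for measurable sets}
Let $\Om\subset B$ be measurable with $|\Om|=V$, let $v\in H(\Om)$ be non-negative, and let $|z|=s$. We use the notation \eqref{notation} and set
$$
\de=J(v)-W(0,V).
$$
Theorem \ref{thm:functional} and \eqref{identity} give
\begin{equation}\label{easy}
\de\ge0,\qquad\de+A\le\frac12\,D .
\end{equation}
Moreover, $\lan\na w,z/s\ran\ge s-1$ in $B$, so that $|B\cap\{|w|<\tau\}|\le C\tau$. Hence $|\Om\triangle L|\le C\tau+A/\tau$ for all $\tau>0$, which yields
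\begin{equation}\label{asymmetry}
|\Om\triangle L|^2\le C\,A\le C\,D .
\end{equation}

\begin{lem}[Control by lower order terms]\label{lem:garding}
For every $\eta>0$ there is a constant $C_\eta=C_\eta(N,V)$ such that
\begin{equation}\label{outside}
\int_{\Om\setminus L}h^2dx\le\eta\,D+C\,\de+C_\eta\int_{B\setminus L}G\,dx .
\end{equation}
Moreover,
\begin{equation}\label{garding}
D+\int_\Om h^2dx\le C\,\Bigl\{\de+\int_BG\,dx\Bigr\}.
\end{equation}
\end{lem}

\begin{proof}
We first estimate $\sigma=|\Om\cap\{w\le-2\eta\}|$. Let $\vartheta:\ol B\to[0,\pi/2]$ be a smooth function of $w$, equal to $0$ where $w\ge-\eta$ and to $\pi/2$ where $w\le-2\eta$. The usual localization formula reads
$$
\cE(v)=\cE(v\cos\vartheta)+\cE(v\sin\vartheta)-\int_Bv^2\,|\na\vartheta|^2dx .
$$
Here $\cE(v\sin\vartheta)\ge0$, by Theorem \ref{thm:SV} and Lemma \ref{lem:coercive}. Also, $v^2+v\le C_\eta\,G$ where $w\le-\eta$. Therefore
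$$
J(v)\ge J(v\cos\vartheta)-C_\eta\int_{B\setminus L}G\,dx .
$$
The function $v\cos\vartheta$ is positive on a set of measure at most $V-\sigma$. By Theorem \ref{thm:functional} and the concavity of $W(0,\cdot)$,
$$
J(v\cos\vartheta)\ge W(0,V-\sigma)\ge W(0,V)+\frac{|W(0,V)|}{V}\,\sigma .
$$
Thus $\sigma\le C\de+C_\eta\int_{B\setminus L}G\,dx$. In $\Om\setminus L$ we have $h^2=2G+w^2$ and, by \eqref{easy},
$$
\int_{\Om\setminus L}w^2dx\le2\eta\,A+C\sigma\le\eta\,D+C\sigma .
$$
This proves \eqref{outside}.

Next, \eqref{lower} and Young's inequality give $D\le4\de+C\int_\Om h^2dx+C\int_BG\,dx$. Since $h^2=2G$ in $L$, we obtain \eqref{garding} by using \eqref{outside} with $\eta$ small enough.
\end{proof}

\subsection{The stability estimate}
We now write $D_z$ and $G_z$ to display the dependence on $z$.

\begin{thm}[Functional form of the stability estimate]\label{thm:stab-functional}
There is $c=c(N,V)>0$ such that $\de\ge c\,\min_{|z|=s}D_z$, for every measurable $\Om\subset B$ with $|\Om|=V$ and every non-negative $v\in H(\Om)$.
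\end{thm}

\begin{proof}
Suppose that there are pairs $(\Om_n,v_n)$ with $\de_n<n^{-1}\min_{|z|=s}D_{n,z}$. We shall pass to subsequences without relabeling.

\emph{Step 1: choice of the lens.} By Theorem \ref{thm:SV} and Lemma \ref{lem:coercive}, both $\Vert v_n\Vert^2_{W^{1,2}(B)}$ and $D_{n,z}$ are at most $C(1+\de_n)$. Hence $\de_n\to0$, and $v_n$ converges to some $v$ weakly in $W^{1,2}(B)$, strongly in $L^2(B)$ and $L^2(S)$, and a.e. Then $|\{v>0\}|\le V$ and $J(v)\le W(0,V)$. By Theorem \ref{thm:functional}, $v=(w_{z_0})_+$ with $|z_0|=s$. Consequently,
$$
\ve_n^2:=\min_{|z|=s}\int_BG_{n,z}\,dx\to0 .
$$
After a rotation of each pair, the minimum is attained at $z=s\,e_N$. From now on, $w$, $L$, $h_n$, $G_n$, $D_n$ and $A_n$ refer to this point. Since $\pa G/\pa w=-(v-w_+)$, minimality gives
\begin{equation}\label{orthogonal}
\int_B(v_n-w_+)\,x_i\,dx=0,\qquad i=1,\dots,N-1 .
\end{equation}
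By \eqref{easy}, \eqref{garding} and the inequality $\de_n<D_n/n$, for large $n$ we have $\ve_n>0$ and
\begin{equation}\label{bounds}
D_n+A_n+\int_{\Om_n}h_n^2\,dx\le C\ve_n^2,\qquad\de_n=o(\ve_n^2).
\end{equation}

\emph{Step 2: compactness.} By \eqref{gradG} and \eqref{bounds}, the functions $G_n/\ve_n^2$ are bounded in $W^{1,1}(B)$. So we may assume that they converge in $L^1(B)$; in particular, they are equi-integrable. They vanish outside $\Om_n\cup L$, and $|\Om_n\triangle L|\to0$ by \eqref{asymmetry}. This gives the first of the relations
\begin{equation}\label{negligible}
\int_{B\setminus(\Om_n\cap L)}G_n\,dx=o(\ve_n^2),\qquad\int_{\Om_n\setminus L}h_n^2\,dx=o(\ve_n^2).
\end{equation}
The second one follows from the first, \eqref{bounds} and \eqref{outside}, since $\eta$ is arbitrary.

Let $\vp_n=h_n/\ve_n$ in $L$. In $L\setminus\Om_n$ we have $|\na h_n|=|\na w|\le R$ a.e., and hence
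$$
\int_{L\cap\{w>\eta\}}|\na h_n|^2dx\le D_n+\frac{R^2}{\eta}\,A_n\qquad\text{for every } \eta>0 .
$$
Thus $\vp_n$ converges to some $\vp$, weakly in $W^{1,2}_{\rm loc}(L)$ and a.e. in $L$. As $\vp_n^2=2G_n/\ve_n^2$ is equi-integrable, $\vp_n\to\vp$ in $L^2(L)$, and $\int_L\vp^2dx=2$ by \eqref{negligible}. The fields $1_{\Om_n}\na\vp_n$ are bounded in $L^2(L)$ and $|L\setminus\Om_n|\to0$. Therefore
$$
\vp\in W^{1,2}(L)\qquad\text{and}\qquad1_{\Om_n}\na\vp_n\rightharpoonup\na\vp \ \text{ in } L^2(L).
$$
Finally, $(v_n-w_+)^2\le2G_n$, so that $(v_n-w_+)/\ve_n\to\vp\,1_L$ in $L^2(B)$. By \eqref{orthogonal}, $\vp$ is orthogonal to $x_1,\dots,x_{N-1}$ in $L^2(L)$.

\emph{Step 3: the volume constraint in the limit.} The field
$$
X=-\frac{s}{R^2\,q}\,(x_N\,x-q\,e_N)
$$
is tangent to $S$. Since $\lan x_Nx-q\,e_N,\na w\ran=(x_N+1/s)\,w-R^2q/s$, it satisfies $|\lan X,\na w\ran-1|\le C|w|$. In particular, $\lan X,\nu\ran=-1/R$ on $\Si$. We apply the divergence theorem to $(v_n-w_+)X$ in $B$, and get
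$$
\int_B(v_n-w_+)\dv X\,dx+\int_{\Om_n}\lan\na h_n,X\ran\,dx=\int_B(1_L-1_{\Om_n})\,\lan X,\na w\ran\,dx .
$$
Since $|\Om_n|=|L|$, the right-hand side is $O(A_n)=O(\ve_n^2)$. The contribution of $\Om_n\setminus L$ to the second integral is at most $C\,(D_n\,|\Om_n\setminus L|)^{1/2}=o(\ve_n)$ in absolute value. Dividing by $\ve_n$ and passing to the limit, we find $\int_L\dv(\vp X)\,dx=0$, that is, $\int_\Si\vp\,dS_x=0$.

\emph{Step 4: conclusion.} We divide \eqref{lower} by $\ve_n^2$ and use \eqref{bounds}, \eqref{negligible} and weak lower semicontinuity. We obtain that
$$
0\ge\int_L\Bigl\{\frac12\,|\na\vp|^2+\vp\,\lan\na\vp,Y\ran+\frac12\,\vp^2\dv Y\Bigr\}\,dx=\frac12\,Q(\vp),
$$
where the equality comes from \eqref{Ynu}. By Proposition \ref{prop:kernel}, $\vp$ is a linear combination of $x_1,\dots,x_{N-1}$. Being orthogonal to these functions, it vanishes. This contradicts $\int_L\vp^2dx=2$.
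\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
Take $v=-u$. Then $\cT(L)-\cT(\Om)=2\de/N^2$ and $\cD(\Om)=\min_{|z|=s}D_z$. The two inequalities follow from Theorem \ref{thm:stab-functional}, \eqref{easy} and \eqref{asymmetry}.

To see that the exponent is optimal, fix $z$ and choose $\phi,\phi_0\in C_c^\infty(B)$ such that $\phi\not\equiv0$ on $\Si$, $\int_\Si\phi\,dS_x=0$ and $\int_\Si\phi_0\,dS_x\ne0$. By the implicit function theorem, for small $\ve>0$ there is $\tau=O(\ve^2)$ such that $\Om_\ve=B\cap\{w_z+\ve\phi+\tau\phi_0>0\}$ has volume $V$. Identity \eqref{identity}, with $v=(w_z+\ve\phi+\tau\phi_0)_+$, gives $\cT(L)-\cT(\Om_\ve)=O(\ve^2)$.

Now let $|z'|=s$, and allow the constants to depend on $\phi$ and $\phi_0$. By the triangle inequality, $|\Om_\ve\triangle L_{z'}|\ge c\,\ve-C|z-z'|$. We also have $|\Om_\ve\triangle L_{z'}|\ge c\,|z-z'|$, because $\Om_\ve$ agrees with $L_z$ in a fixed neighbourhood of $S$. Hence $\cA(\Om_\ve)\ge c\,\ve$.
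\end{proof}

\section{Rigidity of stable solutions}\label{sec:stable}

In this section, $\Om$ is a regular domain, $u\in C^1(\ol\Om)\cap W^{2,2}(\Om)$ solves \eqref{problem}--\eqref{extra}, and $s^2=1+R^2$.

\subsection{Some differential identities}
We set $k=q-u$, $Z=\na k=x-\na u$, $M=\na^2k=I-\na^2u$, and
$$
P=\frac12\,|\na u|^2-u-\frac{R^2}{2},\qquad\ka=\lan x,Z\ran-k .
$$
The functions $k$, $Z$ and $\ka$ are harmonic. Moreover, $Z$, $P$ and $\ka$ belong to $C(\ol\Om)\cap W^{1,2}(\Om)$, and
$$
P=0 \ \text{ on } \ol\Si,\qquad\ka=0 \ \text{ on } \ol T .
$$
Direct computations give
\begin{equation}\label{relations}
\na P=-M\,\na u,\quad\De P=|M|^2,\quad\na\ka=Mx,\quad|Z|^2=s^2+2\ka+2P .
\end{equation}
Since $\na P$ is normal to $\Si$ and $\na\ka$ is normal to $T$, the vector $\nu$ is an eigenvector of $M$ on $\Si\cup T$. With $m=1-u_{\nu\nu}$, we thus have
\begin{equation}\label{normal}
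M\nu=m\,\nu,\qquad P_\nu=-m\,u_\nu,\qquad\ka_\nu=m\,\lan x,\nu\ran\qquad\text{on } \Si\cup T .
\end{equation}

\begin{lem}[An identity for the second variation]\label{lem:test}
The components of the field
$$
\Phi=(s^2+\ka+P)\,x-k\,Z
$$
belong to $W^{1,2}(\Om)$, have zero mean on $\Si$, and satisfy
\begin{equation}\label{sumQ}
\sum_{i=1}^NQ(\Phi_i)=-\int_\Om\Bigl\{|x|^2|Z|^2-\lan x,Z\ran^2-\ka\,\lan x,\na u\ran-P\,|x|^2\Bigr\}\,|M|^2dx .
\end{equation}
\end{lem}

\begin{proof}
Clearly $\Phi$ is bounded and of class $W^{1,2}$. By \eqref{relations}, $\na(\ka+P)=MZ$, and hence $\De\Phi=|M|^2\,x$. Let $\zeta=\lan Z,\nu\ran$. By \eqref{normal},
$$
\Phi_\nu=(s^2+\ka+P)\,\nu-\zeta\,Z+m\,(\zeta\,x-k\,\nu)\qquad\text{on } \Si\cup T .
$$
On $T$ we have $\nu=x$ and $\zeta=k$, so that $\Phi_\nu=\Phi$. On $\Si$ we have $k=q$, $Z=x-R\nu$, $P=0$ and $s^2+\ka=q-R\zeta$, so that
$$
\Phi=R\,(q\,\nu-\zeta\,x),\qquad\Phi_\nu=(1-m)\,(q\,\nu-\zeta\,x).
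$$
Thus $\cB\Phi_i=0$ on $\Si\cup T$.

The field $x_iZ-k\,e_i$ is divergence free. Its normal component is $x_i\ka=0$ on $T$ and $-\Phi_i/R$ on $\Si$. Hence $\int_\Si\Phi_i\,dS_x=0$.

By \eqref{green}, $\sum_iQ(\Phi_i)=-\int_\Om\lan x,\Phi\ran\,|M|^2dx$. Finally, by \eqref{relations} and the definition of $\ka$,
$$
\lan x,\Phi\ran=\bigl(|Z|^2-\ka-P\bigr)|x|^2-\bigl(\lan x,Z\ran-\ka\bigr)\lan x,Z\ran ,
$$
which is the expression in braces in \eqref{sumQ}.
\end{proof}

\subsection{Sign conditions}
We shall show that, for a stable solution, the expression in braces is non-negative.

\begin{lem}[Radial monotonicity]\label{lem:star}
If $u$ is stable, then $u<0$ in $\Om\cup T$ and $\lan x,\na u\ran\le u$ in $\ol\Om$. In particular, $\lan x,\nu\ran\le0$ on $\Si$.
\end{lem}

\begin{proof}
The function $u_+$ vanishes on $\Si$. By \eqref{stable} and \eqref{green}, $0\le Q(u_+)=Q(u,u_+)=-N\int_\Om u_+\,dx$, and so $u\le0$. The strong maximum principle, Hopf's lemma and the condition on $T$ give $u<0$ in $\Om\cup T$.

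The derivatives $u_{x_i}$ are harmonic and, by \eqref{normal}, $\cB u_{x_i}=0$ on $\Si$. On $T$ we have $u_{\nu\nu}=N-(N-1)\,u-\De_Su$, where the subscript $S$ denotes tangential operators. Hence
$$
\sum_{i=1}^Nu_{x_i}\,\cB u_{x_i}=u\,u_{\nu\nu}-u^2-|\na_Su|^2=N\,(u-u^2)-\dv_S(u\,\na_Su)\quad\text{on } T .
$$
Since $\na u$ is bounded and $u=O(d_\La)$, \eqref{green} and \eqref{cutoff} give
$$
\sum_{i=1}^NQ(u_{x_i})=N\int_T(u-u^2)\,dS_x<0 .
$$
Fix $i$ with $Q(u_{x_i})<0$. By stability, $\int_\Si u_{x_i}\,dS_x\ne0$.

Let $\phi\in W^{1,2}(\Om)$ be bounded and vanish on $T$. Then $Q(u_{x_i},\phi)=0$ by \eqref{green}. Choosing $\lambda$ so that $\phi+\lambda u_{x_i}$ has zero mean on $\Si$, we get
$$
Q(\phi)\ge Q(\phi)+\lambda^2\,Q(u_{x_i})=Q(\phi+\lambda u_{x_i})\ge0 .
$$
We apply this to $\phi=\omega_-$, where $\omega=u-\lan x,\na u\ran$. We have $\De\omega=-N$ in $\Om$ and $\omega=0$ on $T$. On $\Si$ we have $\omega=-R\lan x,\nu\ran$ and $\omega_\nu=-u_{\nu\nu}\lan x,\nu\ran$, so that $\cB\omega=0$. Thus
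$$
0\le Q(\omega_-)=-Q(\omega,\omega_-)=-N\int_\Om\omega_-\,dx ,
$$
and hence $\omega\ge0$.
\end{proof}

\begin{lem}[A coupled maximum principle]\label{lem:maximum}
If $u<0$ on $T$ and $\lan x,\nu\ran\le0$ on $\Si$, then $P\le0\le\ka$ in $\ol\Om$.
\end{lem}

\begin{proof}
Suppose that the subharmonic function $P$ has a positive maximum. It is attained at some $y_1\in T$, and $P_\nu(y_1)>0$ by Hopf's lemma. By \eqref{normal}, $m(y_1)>0$ and $\ka_\nu(y_1)>0$. Since $\ka(y_1)=0$, the function $\ka$ takes negative values.

Conversely, suppose that $\ka$ has a negative minimum. It is attained at some $y_2\in\Si$, and $\ka_\nu(y_2)<0$. By \eqref{normal}, $m(y_2)>0$ and $P_\nu(y_2)<0$. Since $P(y_2)=0$, the function $P$ takes positive values.

Thus, if the lemma fails, both $y_1$ and $y_2$ exist, and $m>0$ at both points. Let $\tau=-\lan y_2,\nu(y_2)\ran\in[0,1)$. Then $\lan Z,\nu\ran=-(R+\tau)$ at $y_2$, while $|Z(y_1)|>s$. In particular, $|Z|$ is smooth near both points. Consider the subharmonic function
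$$
F=\ell\,|Z|-\ka,\qquad\ell=\min\{1,|Z(y_2)|\}.
$$
On $\ol T$ we have $F=\ell\sqrt{s^2+2P}\le F(y_1)$. On $\ol\Si$ we have $|Z|^2=s^2+2\ka$, so that $|Z|\ge|Z(y_2)|\ge\ell$ and
$$
F=\ell\,|Z|-\frac12\,|Z|^2+\frac{s^2}{2}\le F(y_2).
$$
Hence $F$ attains its maximum over $\ol\Om$ at $y_1$ or at $y_2$.

At these points, \eqref{normal} gives
$$
F_\nu=m\,\Bigl(\ell\,\frac{\lan Z,\nu\ran}{|Z|}-\lan x,\nu\ran\Bigr).
$$
At $y_1$, we get $F_\nu\le m\,(\ell-1)\le0$. At $y_2$, we have $|Z|\le1+R$, so that $\ell/|Z|\ge1/(1+R)$ and
$$
F_\nu\le m\,\Bigl(\tau-\frac{R+\tau}{1+R}\Bigr)=-\frac{m\,R\,(1-\tau)}{1+R}<0 .
$$
So $F$ is not constant, and $F_\nu\le0$ at one of its maximum points. This contradicts Hopf's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Lenses are stable by Theorem \ref{thm:SV} and Lemma \ref{lem:variation}. Conversely, let $u$ be stable. By Lemmas \ref{lem:star} and \ref{lem:maximum}, the three functions
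$$
|x|^2|Z|^2-\lan x,Z\ran^2,\qquad-\ka\,\lan x,\na u\ran,\qquad-P\,|x|^2
$$
are non-negative. The left-hand side of \eqref{sumQ} is non-negative too, and hence $P\,|M|^2\equiv0$. By the strong maximum principle, either $P<0$ in $\Om$, or $P\equiv0$ and then $|M|^2=\De P=0$. In both cases $M\equiv0$.

Therefore $Z$ is a constant vector $z$. By \eqref{relations}, $\ka$ and $P$ are constant, hence zero, and $|z|=s$. The equation $\ka=0$ says that $k=\lan z,x\ran$, that is, $u=-w_z$. Since $u<0$ in $\Om$ and $u=0$ on $\Si$, the set $\Om$ is open and relatively closed in $L_z$. We conclude that $\Om=L_z$. The last assertion follows from Lemma \ref{lem:variation} and Theorem \ref{thm:SV}.
\end{proof}

\appendix

\section{Remarks on the capillary isoperimetric inequality}

The reduction to sets bounded by spheres goes back to Burago and Maz'ya \cite{BM} and to Bokowski and Sperner \cite{BS}; see also \cite{CFNT}. We give the argument because we need the equality case.

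Let $E^*$ be the spherical symmetral of a bounded set $E$ of finite perimeter. Its slice on each sphere $\{|x|=r\}$ is the cap centered at $r\,e_N$ with the same area as the slice of $E$. We use two facts from \cite[Theorems 1.1 and 1.2]{CPS}.
\begin{itemize}
\item[(a)] $\Per(E^*;B)\le\Per(E;B)$.
\item[(b)] Suppose that the opening angle of the slices of $E^*$ is a smooth function of $r$, with values in $(0,\pi)$, on an open interval, and vanishes elsewhere. If $E$ and $E^*$ have the same perimeter in $\RR^N$, then $E$ is a rotation of $E^*$ up to a null set.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{lem:capillary}]
Set $I(E)=\Per(E;B)-(t/\rho)\,a(E)$. For $\al,\te\in(0,\pi)$, let
$$
K_{\al,\te}=\Bigl\{x\in B:\frac{x_N-q\cos\al}{\sin\al}>(1-q)\cot\te\Bigr\}
=\bigl\{x\in B:x_N-\cos\al>\beta\,(q-1)\bigr\},
$$
where $\beta=\cos\al-\sin\al\cot\te$. The trace of this set on $S$ is the cap $\{x_N>\cos\al\}$. Its free boundary lies on a sphere or a hyperplane and meets $S$ at the interior angle $\te$. The set $K$ corresponds to $\cos\al_0=(1+t)/s$, $\cos\te_0=t/\rho$ and $\beta=1/s$, with $s=s(t,\mu)$.

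The derivative in $\al$ of the fraction above is $(q-x_N\cos\al)/\sin^2\al>0$. Thus $|K_{\al,\te}|$ has positive derivatives in both $\al$ and $\te$, and it goes from $0$ to $|B|$ as $\te$ goes from $0$ to $\pi$. The equation $|K_{\al,\te}|=\mu$ then defines a smooth, strictly decreasing function $\te(\al)$ on $(0,\pi)$. Put $K_\al=K_{\al,\te(\al)}$. The volume is fixed and the free boundary has constant mean curvature, so the first variation of area reduces to its boundary term:
$$
\frac{d}{d\al}\,I(K_\al)=\bigl(\cos\te(\al)-\cos\te_0\bigr)\,\frac{d}{d\al}\,a(K_\al).
$$
Hence $I(K_\al)$ is strictly decreasing for $\al<\al_0$ and strictly increasing for $\al>\al_0$.

The volume constraint keeps $\beta$ bounded. As $\al\to0$, the set $K_\al$ and its perimeter converge to those of a ball of volume $\mu$ internally tangent to $S$. If $a(E)=0$, the Euclidean isoperimetric inequality then gives $I(E)\ge\lim_{\al\to0}I(K_\al)>I(K)$. If the trace of $E$ is the whole of $S$, we argue in the same way with $B\setminus E$ and $\al\to\pi$.

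In the remaining case, $a(E)=a(K_\al)$ for some $\al\in(0,\pi)$. Traces are limits in $L^1(S)$ of the slices, so $E^*$ and $K_\al$ have the same trace. We claim that $\Per(E^*;B)\ge\Per(K_\al;B)$. If $\beta>0$, then $K_\al=B\cap B'$ for a ball $B'$, and the claim is the isoperimetric inequality for $E^*\cup(B'\setminus B)$, which has the volume of $B'$. If $\beta<0$, we do the same with the complements in $B$. If $\beta=0$, we apply the divergence theorem to the field $e_N$ in $E^*$ and in $K_\al$. Together with (a), the claim gives
$$
I(E)\ge I(E^*)\ge I(K_\al)\ge I(K).
$$

If $I(E)=I(K)$, then $\al=\al_0$ and $\beta>0$. The set $E^*\cup(B'\setminus B)$ is a ball that agrees with $B'$ outside $B$, so that $E^*=K$. Moreover, $E$ and $E^*$ have the same perimeter in $\RR^N$. The slices of $K$ satisfy the assumption in (b) on the interval $(s-\rho,1)$, and hence $E$ is a rotation of $K$.
\end{proof}

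\end{document}
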